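\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\title{Taut Strings and the Polytope of Pseudotriangulations of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers \theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{abstract}
We construct a simple polytope whose faces correspond to the non-crossing sets of free bitangents of a family of disjoint convex bodies. Its vertices are the pseudotriangulations and its edges are the flips. The bodies may lie in any topological plane, or in any finite branched covering of one, provided that they are in general position and contain the ramification points. This answers a question of Habert and Pocchiola. The facet normals come from routes through a network, and the positions of the facets are the lengths of taut strings, measured by counting lines. We also give a rule for the vertices, and show that the result is a smooth lattice polytope.
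\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

A flip is a move that exchanges one element of a maximal non-crossing structure for another. Once a kind of flip is well understood, it is natural to ask whether the flips are the edges of a convex polytope. For the triangulations of a convex polygon that polytope is the associahedron. In their study of visibility, Pocchiola and Vegter \cite{PV1,PV2} found a flip for the space between disjoint convex obstacles. The role of the diagonals is played by the free bitangents, the segments which are tangent to obstacles at both ends and enter none. A maximal non-crossing set of these is a pseudotriangulation.

Very little Euclidean geometry is needed for that theory. Habert and Pocchiola \cite{HP} develop it in topological planes, where the lines are curves subject only to the rule that two points lie on exactly one of them. They extend it to branched coverings of such planes, which are the setting of their algorithm. In their concluding list of problems they ask whether the complex of pseudotriangulations is a shellable sphere, a matroid polytope, or a polytope. They record that it is a polytope in the classical plane, and they raise the same questions for branched coverings. We show that it is always a polytope, which gives a positive answer to all three questions.

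When the covering has just one sheet, the complex is a subword complex. Shellability is then known, and a recent preprint of Li \cite{Li} offers a second route to polytopality, as we explain in section~\ref{two}. We know of no description by subword complexes when there are several sheets, and of no earlier realization in that case, even over the Euclidean plane. Our construction is independent of subword complexes and treats all the cases at once.

Section~\ref{two} recalls the polytopes closest to ours. Section~\ref{three} defines the complex and reduces the problem to polygonal bodies. In section~\ref{four} we sweep the free space to obtain a network, and count its flows. Section~\ref{five} describes the polytope, both by inequalities and as a convex hull, and gives examples. Section~\ref{proofsec} contains the proof that it has the required faces.

The idea of the construction can be stated briefly. Extend each bitangent along the two bodies it touches, to form a string running from left to right. If two strings cross, we exchange their tails and pull both tight. This shortens them, but does not change the total traffic through any gap between the bodies. We will see that the non-crossing systems of strings are exactly the shortest systems carrying a given traffic. The polytope is the feasible region of the linear program dual to this minimization.

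One neighboring problem is left for the future. Pilaud and Pocchiola \cite{PP} ask about the \emph{pointed} pseudotriangulations of a non-stretchable configuration of \emph{points}. Those form a different complex, and we do not settle its polytopality. Our argument depends on the fact that a bitangent meets a body on a definite side, which has no counterpart when the body is a point.

\section{Polytopes in visibility and flows}\label{two}

Here we place the construction among four earlier ones, and say what is borrowed from them.

\subsection{Associahedron}
Loday \cite{Lod} realizes the associahedron inside a hyperplane $t_1+\dots+t_m=\text{constant}$, with one inequality for the sum of the $t_i$ over each proper interval of indices. The normals have entries $0$ and $1$, and the vertices are lattice points. Our polytopes share these features, and Loday's normal fan reappears in Example~\ref{ex3}.

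\subsection{Expansive motions}
Rote, Santos and Streinu \cite{RSS} realize the pointed pseudotriangulations of a Euclidean point set by perturbing its cone of expansive motions. Orden and Santos \cite{OS} extend this to all non-crossing graphs. These constructions rest on the rigidity matrix, and so on Euclidean coordinates. Such coordinates need not exist for us. Every pseudoline arrangement extends to a topological plane \cite{GPWZ}, and thickening the points of a non-stretchable configuration gives bodies whose chirotope has no Euclidean model.

\subsection{Subword complexes}
Pilaud and Pocchiola \cite{PP} translate the pseudotriangulations of a planar family into pseudoline arrangements with contact points on a fixed support. These are the facets of a subword complex, which is shellable by Knutson and Miller \cite{KM}. The brick polytopes of \cite{PS} realize some such complexes, and Li \cite{Li} gives polytopal realizations of double root free subword complexes. A double root means two contacts between the same pair of pseudolines. It produces the boundary of a triangle as a link, which cannot happen in a flag complex such as ours. This is how the one-sheeted case falls within the scope of \cite{Li}.

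\subsection{Flow polytopes}
Danilov, Karzanov and Koshevoy \cite{DKK} triangulate the cone of flows in a framed network by coherent sets of routes, and obtain complete fans by dividing out the routes coherent with all others. The sorting in Lemma~\ref{sort} is their decomposition of a flow, and we divide out routes in the same manner. The difference is that they keep every route as a ray, while we keep only those whose taut string contains a single bitangent. Measuring length by counting lines is Crofton's idea, which Busemann \cite{Bus} used to metrize topological planes. Crossing numbers also supply the heights for the wigglyhedra of Bapat and Pilaud \cite{BP}.

\section{Definition of the complex}\label{three}

A \emph{topological plane} $A$ is a copy of $\mathbb{R}^2$ with a family of closed subsets homeomorphic to $\mathbb{R}$, called lines, such that any two points lie on exactly one line. A \emph{convex body} is a compact convex set with nonempty interior. A \emph{tangent} is a line which meets the body but not its interior. We use the following standard facts; see \cite[\S31]{Sal} and \cite{HP,HP2}.
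\begin{itemize}
\item A line has two open sides, both convex, and two lines which meet cross.
\item A line depends continuously on two of its points, and the lines meeting a compact set form a compact set.
\item The convex hull of a finite set is a polygon, and every point has arbitrarily small triangular neighborhoods.
\item Two disjoint convex bodies have exactly four common tangents. If we direct them from the first body to the second, there is one for each choice of the sides on which the two bodies lie.
\end{itemize}

\begin{definition}\label{family}
Let $\pi:B\to A$ be a connected branched covering with $k<\infty$ sheets and finitely many ramification points. A \emph{body} in $B$ is a connected component of the preimage of a convex body of $A$, which we call its \emph{shadow}. A \emph{family} $\cO$ is a nonempty finite set of pairwise disjoint bodies whose interiors contain all the ramification points. The \emph{free space} is the complement of these interiors. We write $N$ for the sum of the degrees of the bodies over their shadows.

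Shadows may overlap or coincide. We always assume \emph{general position}:
\begin{enumerate}
\item the boundary of a shadow contains no segment and has exactly one tangent at each point;
\item only finitely many lines are tangent to two distinct shadows, and each of them is tangent to exactly two, at two different points.
\end{enumerate}
\end{definition}

For $k=1$ we simply have $N$ disjoint convex bodies in $A$. The conditions are then the standing assumptions of \cite{HP}, where it is explained that they cost no generality.

\begin{definition}
Take a common tangent of two shadows, and the segment between its two touching points. A \emph{free bitangent} is a lift of this segment which lies in the free space and ends on bodies over these two shadows.

By general position, a free bitangent meets the bodies only at its ends, and no two free bitangents share an end. So two of them either are disjoint or cross at one point. A free bitangent is \emph{interior} if it crosses another, and is a \emph{boundary} bitangent otherwise. Let $h$ be the number of boundary bitangents.

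A \emph{pseudotriangulation} is a maximal set of pairwise disjoint free bitangents. The complex $\Delta(\cO)$ consists of all sets of pairwise disjoint interior bitangents.
\end{definition}

For $k=1$ the boundary bitangents are those on the boundary of the convex hull; see Remark~\ref{hull}.

Next we choose a vertical direction. Enclose the shadows in the interior of a convex polygon. The line of one of its edges bounds an open half-plane $H$ containing them all. On that line choose a point $V$ lying on no common tangent. The rays from $V$ into $H$ are the \emph{verticals}, and we order them from left to right. On a vertical, \emph{above} means nearer to $V$. For a line not through $V$, \emph{above} means on the side of $V$.

Each shadow touches two verticals, at its left and right \emph{extremes}. These divide its boundary into an \emph{upper} and a \emph{lower side}. By the choice of $V$, the extremes of distinct shadows lie on distinct verticals, no common tangent is vertical, and no bitangent ends at an extreme. We use the same words for the lifts to the bodies. Thus $\cO$ has $N$ left extremes, $N$ right extremes and $2N$ sides.

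\begin{lemma}\label{poly}
Each shadow $K$ can be replaced by an inscribed convex polygon $K'$, and each body $O$ over $K$ by $O\cap\pi^{-1}(K')$, without changing the extremes, the common tangents, their touching points or the free bitangents. The ramification points remain interior to the bodies.
\end{lemma}

\begin{proof}
As vertices of $K'$ take the extremes, all points where common tangents meet $\partial K$, and further points of $\partial K$ which become dense in successive choices. For fine enough polygons the ramification points remain interior. Every old common tangent still touches the same two polygons, at the same points and only there.

Suppose that arbitrarily fine polygons $K_1',K_2'$ have a new common tangent $\ell_m$. Along a subsequence the $\ell_m$ converge to a common tangent $\ell$ of $K_1$ and $K_2$. Their touching points converge to the two distinct touching points of $\ell$. Take disjoint triangular neighborhoods $U_1,U_2$ of these two points. For large $m$, both $\ell_m$ and $\ell$ are common tangents of the disjoint convex bodies $K_1'\cap U_1$ and $K_2'\cap U_2$, with the same choice of sides. Hence $\ell_m=\ell$, a contradiction.

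Finally, suppose that a lifted bitangent enters the interior of an old body over $K$. Then it contains a whole lifted chord of $K$, whose ends are vertices of $K'$. Its line is not tangent to $K'$, since there are no new common tangents. So it also enters the interior of the new body. The converse is clear.
\end{proof}

From now on the shadows are these polygons. We let $S$ be the set of their vertices, and we also call the lifts of these points to the corresponding bodies \emph{vertices}.

\section{Route combinatorics}\label{four}

The verticals through the extremes cut $H$ into open \emph{slabs}. A \emph{channel} is a component of the part of the free space over a slab. Over a slab, the boundary of the free space consists of disjoint pieces of sides, each running across the whole slab, and the free space contains no ramification point. So $\pi$ maps a channel, with its closure, homeomorphically onto the region between a \emph{floor} and a \emph{ceiling}. The floor is part of an upper side and the ceiling is part of a lower side. Either may be missing. If both are missing, the channel is \emph{empty}.

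Draw an arrow from a channel to a channel of the next slab whenever their closures meet. A vertical segment of the free space contains at most one extreme, so there are three possibilities. A channel may continue with the same floor and ceiling, it may split at a left extreme, or two channels may merge at a right extreme. At each split we add two \emph{entries}, and at each merge two \emph{exits}. These are the dashed arrows below.
$$
\xymatrix@R=8pt@C=36pt{
\ar@{-->}[r] & C^+ & & C^+\ar[dr]\ar@{-->}[r] & \\
C\ar[ur]\ar[dr] & & & & C\\
\ar@{-->}[r] & C^- & & C^-\ar[ur]\ar@{-->}[r] &
}
$$

Start at any of the $k$ channels of the leftmost slab and follow the arrows through empty channels. We must come to a split. Otherwise we would have traced a component of $\pi^{-1}(H)$ containing no body, whereas $\pi^{-1}(H)$ is connected because $B$ is connected and all the ramification lies over $H$. Delete the empty channels traversed in this way, together with their arrows, and do the same from the right. Thus $k$ splits lose their incoming channel and $k$ merges lose their outgoing channel. What remains is the \emph{network} of $\cO$.

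\begin{definition}
A \emph{route} is a directed path in the network from an entry to an exit. A \emph{flow} is a real function on the arrows, entries and exits included, whose inflow equals its outflow at every channel. We denote the space of flows by $\cF$, and identify a route with its $0/1$ flow.

A \emph{string} is a polygonal curve in the free space which moves strictly from left to right, starting at a left extreme and ending at a right extreme. The channels it traverses form a route, denoted $[\gamma]$ for the string $\gamma$.
\end{definition}

Every route is followed by some string. To find one, choose a point common to each two consecutive closed channels, join these points and the two end extremes by segments, and truncate the segments at the floors and ceilings.

Each side is a string. There are also $2k$ \emph{outer routes}. The region below all the shadows is covered by $k$ separate sheets, and each sheet determines a chain of floorless channels running across all the slabs. Removing the deleted channels from its two ends leaves a route. The region above the shadows gives $k$ more routes in the same way. Let $\varphi$ be the sum of the routes of the $2N$ sides and the $2k$ outer routes.

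\begin{theorem}\label{count}
The space $\cF$ has dimension $5N-3k$. The flow $\varphi$ is at least $1$ on every arrow, and the routes span $\cF$.
\end{theorem}

\begin{proof}
Build a flow from left to right. At a split we choose the two entry values, and we choose how to divide the incoming flow if there is an incoming channel. This gives $3N-k$ parameters. At a merge we choose the two exit values, unless the outgoing channel was deleted, in which case they are forced. This gives $2N-2k$ more.

Every entry and exit is used by a side. The two channels of any other arrow agree in their floor or in their ceiling. If the shared floor or ceiling is a side, then that side uses the arrow. If it is missing, then an outer route uses the arrow. Hence $\varphi\ge1$.

The network is acyclic, so a nonnegative flow is a nonnegative combination of routes, with integer coefficients if the flow is integral. Any flow becomes nonnegative after adding a multiple of $\varphi$.
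\end{proof}

\section{Convex hull realization}\label{five}

Let $\Lambda$ be the finite set of non-vertical lines through two points of $S$. For $\ell\in\Lambda$ and a point $z$, let $s_\ell(z)$ be $1$, $0$ or $-1$ according as $z$ is above, on or below $\ell$. This function is monotone along every segment, and it weakly increases as we go up a vertical.

\begin{definition}
The \emph{length} of a segment with ends $z,z'$ is
$$\sum_{\ell\in\Lambda}|s_\ell(z)-s_\ell(z')|.$$
By monotonicity this is additive under subdivision. The length $|\gamma|$ of a polygonal curve is the sum of the lengths of the pieces of its projection. It is an integer, the sum over $\Lambda$ of the total variations of the $s_\ell$ along the curve.
\end{definition}

A free bitangent $e$ runs from a side $s$ on its left to a side $s'$ on its right. Its \emph{extension} $\hat e$ is the string which follows $s$ from its left extreme to $e$, then follows $e$, and then follows $s'$ to its right extreme. The sides and the extensions are the \emph{basic} strings. The sides and the extensions of boundary bitangents are the \emph{frozen} strings.

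\begin{definition}
Let $\cP(\cO)$ be the set of linear functionals $w$ on $\cF$ such that
$$
\begin{cases}
w([\beta])=|\beta| & \text{for every frozen string }\beta,\\
w([\hat e])\le|\hat e| & \text{for every interior bitangent }e.
\end{cases}
$$
We say that $e$ is \emph{tight} at $w$ if its inequality is an equality.
\end{definition}

\begin{theorem}\label{main}
The set $\cP(\cO)$ is a simple polytope of dimension $3N-3k-h$. Sending a nonempty face to the set of interior bitangents tight on it is an inclusion reversing bijection onto $\Delta(\cO)$.

For each pseudotriangulation $T$, the routes of the sides and of the extensions $\hat e$, $e\in T$, form a basis of the lattice of integer flows. Let $M(T)$ be the functional which takes each of these routes to the length of its string. The points $M(T)$ are the vertices of $\cP(\cO)$. Thus $\cP(\cO)$ is their convex hull, and is a smooth lattice polytope.
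\end{theorem}

We postpone the proof to section~\ref{proofsec}. Passing to the polar polytope answers the question of \cite{HP}.

\begin{corollary}
The complex $\Delta(\cO)$ is the boundary complex of a simplicial polytope. In particular it is a shellable sphere and the boundary complex of a matroid polytope. Every pseudotriangulation has $3N-3k$ bitangents. The pseudotriangulations containing a prescribed non-crossing set are the vertices of a face of $\cP(\cO)$.
\end{corollary}

In the two examples below, $k=1$ and no vertical meets two bodies. We number the bodies from left to right and mark upper and lower sides by $+$ and $-$. We write $ij^{ab}$ for the extension of the bitangent from side $a$ of body $i$ to side $b$ of body $j$.

\begin{example}
For two bodies, $12^{++}$ and $12^{--}$ are frozen, and
$$[12^{+-}]+[12^{-+}]=[12^{++}]+[12^{--}].$$
In the coordinate $t=w([12^{+-}])$ the polytope is the segment
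$$|12^{++}|+|12^{--}|-|12^{-+}|\;\le\; t\;\le\;|12^{+-}|.$$
Its length is the difference between the crossed belt and the uncrossed belt around the two bodies. This is the quantity in Sylvester's formula for the measure of the lines meeting both \cite{Syl}.
\end{example}

\begin{example}\label{ex3}
Take three small bodies at the corners of a triangle, with the second above the line joining the other two. The boundary bitangents give $12^{++}$, $23^{++}$ and $13^{--}$, so the dimension is $3$. Modulo the frozen routes, the other nine routes are as follows, where $t_1+t_2+t_3+t_4=0$.
$$
\begin{array}{lll}
{[12^{-+}]}=t_1 \qquad& [12^{+-}]=t_2 & [12^{--}]=t_1+t_2\\
{[23^{-+}]}=t_3 & [23^{+-}]=t_4 & [23^{--}]=t_3+t_4\\
{[13^{++}]}=t_2+t_3 \qquad& [13^{-+}]=t_1+t_2+t_3 \qquad& [13^{+-}]=t_2+t_3+t_4
\end{array}
$$
These are the sums over the nine proper intervals of $\{1,2,3,4\}$. There are four crossing pairs near each body and one between each two bodies. These fifteen pairs are exactly the pairs of intervals which are not nested and whose union is an interval. Up to sign, we have the normal fan of Loday's associahedron, and there are $14$ pseudotriangulations.
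\end{example}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

We first show that each route has a unique shortest string, and that this string is assembled from basic ones. Then we compare whole systems of strings with the same flow. The theorem follows from that comparison by linear programming duality.

Strings with a given route are determined by their projections, so we compare them in the plane. A bend of a left-to-right polygonal curve is \emph{convex} if the next piece lies above the line of the previous piece, and \emph{concave} if it lies below. We call the curve concave if it has no convex bend. As in the Euclidean plane, a concave curve lies on or above each of its chords, and on or below the line of each of its pieces. Convex curves are defined symmetrically.

\begin{lemma}\label{crofton}
Let $\gamma$ be a concave curve whose pieces lie on lines of $\Lambda$. Let $\delta\ne\gamma$ be a left-to-right polygonal curve with the same ends, lying on or above $\gamma$. Then $|\delta|>|\gamma|$. The same holds if $\gamma$ is convex and $\delta$ lies on or below it.
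\end{lemma}

\begin{proof}
Let $u,v$ be the ends and let $\ell\in\Lambda$. If $s_\ell\ge c$ at two points of $\gamma$, then $s_\ell\ge c$ on the chord between them, and hence on the part of $\gamma$ above that chord. So $s_\ell$ first weakly increases and then weakly decreases along $\gamma$. Its variation is therefore
$$2\max_\gamma s_\ell-s_\ell(u)-s_\ell(v).$$
The variation along $\delta$ is at least $2\max_\delta s_\ell-s_\ell(u)-s_\ell(v)$, and $\max_\delta s_\ell\ge\max_\gamma s_\ell$. Now choose a piece of $\gamma$ over which $\delta$ is somewhere strictly higher. For the line of that piece the two maxima are $1$ and $0$. The convex case is symmetric.
\end{proof}

\begin{definition}
A \emph{ceiling vertex} of a route is a vertex on the ceiling of one of its closed channels, and a \emph{floor vertex} is defined likewise. A string is \emph{taut} if all its convex bends are at ceiling vertices of its route and all its concave bends are at floor vertices.
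\end{definition}

Every basic string is taut, since it bends only at vertices of the sides it follows, and bends around them.

\begin{lemma}\label{taut}
Every route $\rho$ has a taut string. This string is strictly shorter than every other string with route $\rho$, and so is unique. We denote its length by $\lambda(\rho)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be taut and let $\delta$ have the same route. Consider a maximal open interval over which $\delta$ is strictly above $\gamma$. There $\gamma$ has no convex bend, since $\delta$ cannot pass above a ceiling vertex. The pieces of $\gamma$ join points of $S$, so by Lemma~\ref{crofton} the string $\delta$ is strictly longer over this interval. The same holds where $\delta$ is below $\gamma$. This proves the second assertion.

For existence we use the familiar shortcut by a convex chain. Suppose that a string $\delta$ with route $\rho$ has a convex bend $v$ which is not a ceiling vertex. Let $u$ and $u'$ be the neighboring bends or ends. Let $Z$ consist of $u$, $u'$ and the ceiling vertices in the triangle $uvu'$. Replace $uvu'$ by the lower boundary $\delta'$ of the convex hull of $Z$. This is a convex curve inside the triangle, and it passes strictly above $v$.

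We check that $\delta'$ stays in the route. It is on or above the floors because it is on or above $\delta$. A ceiling vertex between the verticals of $u$ and $u'$ either belongs to $Z$ or is above the chord $uu'$, so it is on or above $\delta'$. The ceiling of a route changes from one side to another only at an extreme. That extreme is a ceiling vertex, and is lower than the other ceiling on its vertical. So between consecutive verticals through $u$, $u'$ or ceiling vertices, the ceiling is missing or is a single segment, with $\delta'$ on or below it at both ends. By convexity $\delta'$ is on or below it throughout.

A concave bend which is not a floor vertex is treated symmetrically. Each replacement removes $v$ and creates new bends only over points of $S$. After finitely many replacements, therefore, all the bends lie over $S$. There are finitely many such strings with route $\rho$; take a shortest one. If it were not taut, another replacement would have $Z$ over $S$, and would strictly shorten it by Lemma~\ref{crofton}.
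\end{proof}

Call a string \emph{plain} if it meets no extreme except at its ends. A finite multiset of strings has a \emph{trace}, which records how many of its members run along each small segment. The trace determines the total length. For plain strings it also determines the total flow. Indeed, the point at which a plain string passes from one slab to the next determines the arrow it uses, and its first and last pieces determine the entry and the exit.

\begin{lemma}\label{basic}
A taut string $\gamma$ is plain. Either it is a side, or it consists of free bitangents $e_1,\dots,e_m$ alternating with arcs of sides $s_0,\dots,s_m$. In the second case
$$[\gamma]=\sum_{i=1}^m[\hat e_i]-\sum_{i=1}^{m-1}[s_i],\qquad
|\gamma|=\sum_{i=1}^m|\hat e_i|-\sum_{i=1}^{m-1}|s_i|.$$
\end{lemma}

\begin{proof}
Let $\sigma$ be a component of the part of $\gamma$ outside the bodies. It has no bends, so it projects to an open segment of a line $\ell$. Let $v$ be one of its ends, on a body $O$. Then $v$ is on the floor or the ceiling of a closed channel of the route, say on the floor. It is not also a ceiling vertex, since the route uses only one channel in each slab. So $\gamma$ has no convex bend at $v$.

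Near $v$, then, $O$ is on or below $\gamma$, and $\gamma$ is on or below $\ell$. Hence $\ell$ is tangent to the convex shadow of $O$. This holds at both ends of $\sigma$. The two shadows are distinct, since otherwise $\sigma$ would run along the boundary of $O$. Thus the closure of $\sigma$ is a free bitangent.

Each remaining part of $\gamma$ moves from left to right along the boundary of a body, and so is an arc of one side. Bitangents do not end at extremes, so $\gamma$ is plain. Finally, on the side $s_i$ with $0<i<m$, the strings $\hat e_i$ and $\hat e_{i+1}$ together cover the arc of $\gamma$ twice and the rest of the side once. So the multisets $\{\gamma,s_1,\dots,s_{m-1}\}$ and $\{\hat e_1,\dots,\hat e_m\}$ have the same trace.
\end{proof}

\begin{lemma}\label{outer}
The bitangents in the taut string of an outer route are boundary bitangents. Consequently $\varphi$ is an integer combination of routes of frozen strings.
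\end{lemma}

\begin{proof}
Let $\gamma$ be the taut string of a floorless outer route; the other case is symmetric. There are no floor vertices, so $\gamma$ is convex. Suppose that a free bitangent $e'$ crosses a bitangent $e$ of $\gamma$. On one side of the crossing, $e'$ runs strictly below the line of $e$, and hence strictly below $\gamma$. It therefore stays in the same chain of floorless channels. There it meets no body while it is below $\gamma$, and beyond the end of $\gamma$ the channels of the chain are empty. This is impossible, since $e'$ ends on a body. The last assertion follows from Lemma~\ref{basic}.
\end{proof}

\begin{lemma}\label{swap}
Suppose that taut strings $\gamma,\gamma'$ contain a pair of crossing bitangents. Then there are routes $\rho,\rho'$ with
$$\rho+\rho'=[\gamma]+[\gamma']\quad\text{and}\quad\lambda(\rho)+\lambda(\rho')<|\gamma|+|\gamma'|.$$
\end{lemma}

\begin{proof}
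Exchange the tails at the crossing. The two new strings are plain and have the same trace as the old pair. Each has a bend outside the bodies, so neither is taut. Apply Lemma~\ref{taut} to their routes.
\end{proof}

\begin{lemma}\label{sort}
Let $\Gamma$ be a finite multiset of basic strings. There is a multiset $\Gamma^\circ$ of plain strings with the same trace, whose routes depend only on the total flow of $\Gamma$. If no two bitangents occurring in $\Gamma$ cross, then all members of $\Gamma^\circ$ are taut.
\end{lemma}

\begin{proof}
In each channel, replace the pieces of the members of $\Gamma$ by their pointwise lowest, second lowest, and so on. Where a channel continues, join pieces of equal rank.

At a split, let $a^-$ and $a^+$ be the flows from $C$ to $C^-$ and $C^+$. Since the members of $\Gamma$ are plain, exactly $a^-$ pieces in $C$ arrive below the extreme and $a^+$ arrive above it. Join the former, in order, to the lowest $a^-$ pieces in $C^-$. Join the latter to the highest $a^+$ pieces in $C^+$. The joined ends agree, and the other pieces in $C^\pm$ start at the extreme. Treat merges symmetrically. This produces plain strings with the same trace. The matching of ranks used only the values of the flow, so the flow determines their routes.

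Now suppose that no bitangents cross, and let $z$ be a point of $\delta\in\Gamma^\circ$ other than its ends. Just to the left of $z$, the string $\delta$ agrees with some member of $\Gamma$ through $z$, and likewise just to the right. If $z$ is outside the bodies, all these members run along a single bitangent, so $\delta$ does not bend at $z$.

Otherwise $z$ lies on a side and is not an extreme. At most one bitangent ends at $z$, so all members through $z$ agree on at least one side of $z$. Hence $\delta$ agrees near $z$ with a single member of $\Gamma$. That member is taut and uses the same channels near $z$, so any bend of $\delta$ at $z$ is of the permitted kind.
\end{proof}

Let $y=(y_\beta)$ be a real vector indexed by the basic strings. We call $y$ \emph{admissible} if $y_{\hat e}\ge0$ for all interior $e$. We call it \emph{non-crossing} if, in addition, the interior bitangents with $y_{\hat e}>0$ are pairwise disjoint. Its \emph{flow} is $\sum y_\beta[\beta]$ and its \emph{cost} is $\sum y_\beta|\beta|$.

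\begin{lemma}\label{opt}
Let $y$ be rational and non-crossing. Then every other admissible vector with the same flow has strictly greater cost.
\end{lemma}

\begin{proof}
Let $y'$ be admissible, with the same flow and with cost at most that of $y$. The set of such $y'$ is a rational polyhedron, in which the rational points are dense. So it is enough to prove $y'=y$ when $y'$ is rational.

Multiply both vectors by a common denominator, and add the same large integer to all their frozen coordinates. They now describe multisets $\Gamma$ and $\Gamma'$ of basic strings with the same flow. Boundary bitangents cross nothing, so no two bitangents of $\Gamma$ cross.

By Lemma~\ref{sort}, the multisets $\Gamma^\circ$ and $(\Gamma')^\circ$ have the same routes, and the members of $\Gamma^\circ$ are taut. The total length of $(\Gamma')^\circ$ is at most that of $\Gamma^\circ$, so Lemma~\ref{taut} forces $(\Gamma')^\circ=\Gamma^\circ$. Thus $\Gamma$ and $\Gamma'$ have the same trace. The multiplicity of $\hat e$ can be read from the trace along $e$. After the extensions are removed, the multiplicity of each side can be read as well. Hence $\Gamma'=\Gamma$.
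\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin by showing that the tight sets are non-crossing. If $w\in\cP(\cO)$, then Lemma~\ref{basic} gives $w(\rho)\le\lambda(\rho)$ for every route $\rho$. If $e$ and $e'$ cross, then Lemma~\ref{swap} gives
$$w([\hat e])+w([\hat e'])=w(\rho)+w(\rho')\le\lambda(\rho)+\lambda(\rho')<|\hat e|+|\hat e'|.$$
So $e$ and $e'$ are not both tight at $w$.

Conversely, let $X\in\Delta(\cO)$. Let $y$ be the indicator vector of the extensions of the members of $X$, and let $z$ be its flow. Consider the linear program which minimizes the cost of an admissible vector with flow $z$. Its dual maximizes $w(z)$ over $\cP(\cO)$. By Lemma~\ref{opt}, $y$ is the only optimal solution of the primal. The theorem of Goldman and Tucker \cite{GT} says that a solvable linear program has a pair of primal and dual optima in which, for each sign-constrained variable, exactly one of the variable and its dual slack is zero. So there is a point $w\in\cP(\cO)$ whose tight set is exactly $X$. This establishes the bijection between nonempty faces and $\Delta(\cO)$.

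Next, the routes of the frozen strings and of the $\hat e$, $e\in X$, are linearly independent. For if $r$ were a nonzero relation among them, then $y+\varepsilon r$ and $y-\varepsilon r$ would be admissible with flow $z$ for small $\varepsilon$. One of the two would cost no more than $y$, contrary to Lemma~\ref{opt}. There are $2N+h$ frozen strings. By Theorem~\ref{count}, the face belonging to $X$ therefore has dimension
$$(5N-3k)-(2N+h)-|X|=3N-3k-h-|X|.$$
Hence $\cP(\cO)$ is a simple polyhedron of the stated dimension.

To see that it is bounded, let $w$ lie in its recession cone. Then $w$ vanishes on the frozen routes and is nonpositive on all $[\hat e]$. By Lemma~\ref{basic} it is nonpositive on every route, and by Lemma~\ref{outer} we have $w(\varphi)=0$. For any route $\rho$, the integer flow $\varphi-\rho$ is nonnegative, and so is a sum of routes. Thus $w(\rho)=-w(\varphi-\rho)\ge0$. So $w$ vanishes on all routes, and $w=0$ by Theorem~\ref{count}.

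The vertices of the polytope now correspond to the maximal members of $\Delta(\cO)$, that is, to the pseudotriangulations $T$. The routes of the sides and of the $\hat e$, $e\in T$, form a basis of $\cF$, and the vertex belonging to $T$ is $M(T)$.

It remains to show that an integer flow $z$ has integer coordinates $y$ in this basis. These coordinates are rational. Adding an integer multiple of $\sum_{e\in T}[\hat e]$, we may assume that $y$ is admissible, and hence non-crossing. Adding a multiple of $\varphi$, we may also assume $z\ge0$. By Lemma~\ref{outer}, this changes only frozen coordinates, and changes them by integers.

Among the expressions of $z$ as a sum of routes, choose one for which the sum of the $\lambda(\rho)$ is least. By Lemma~\ref{swap}, the taut strings of these routes contain no crossing bitangents. Lemma~\ref{basic} then expresses $z$ as the flow of a non-crossing integer vector $y'$. If $y'\ne y$, Lemma~\ref{opt} would make each of the two cost more than the other. So $y=y'$ is integral, and the basis is a lattice basis. Since lengths are integers, $M(T)$ is a lattice point.
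\end{proof}

\begin{remark}\label{hull}
The proof used just two properties of the frozen bitangents: they cross nothing, and they include the bitangents of the outer routes. So it also applies when only the latter are frozen. In the boundary complex of a simplicial polytope no vertex belongs to every facet, so every other free bitangent must cross something. Thus the boundary bitangents are exactly those in the taut strings of the outer routes. For $k=1$ these two strings form the boundary of the convex hull, in agreement with the terminology of \cite{HP}.
\end{remark}

\end{document}
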